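\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CA}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

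\title[Curie-Weiss-Potts models with degenerate maxima]{Generalized Curie-Weiss-Potts models with degenerate maxima and analytic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leplaideur and Watbled proved that the Gibbs measures of a quadratic mean-field model over a shift converge to a mixture of conformal measures if there is a single potential, or if there are finitely many and all maxima of an auxiliary function are non-degenerate. We prove convergence of the whole sequence with no assumption on the maxima, for every real-analytic energy and for potentials with values in any Banach space. The partition function is equivalent to $Cn^a(\log n)^be^{n\CP}$ with $a$ rational. Convergence can fail if the energy is only $C^\infty$ or if the potential is only continuous. As an example, we treat a Heisenberg model in which two out of a continuum of equilibrium states are selected.
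\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, motivations and open questions}

In \cite{LW1,LW2}, Leplaideur and Watbled attach the mean-field Hamiltonian $-\frac1{2n}\|S_n\psi\|^2$ to a Lipschitz map $\psi$ from a shift space to $\R^q$, and study the corresponding \emph{probabilistic Gibbs measures} (PGM). Their main result \cite[Theorem 3]{LW2} says that the PGM converge to a convex combination of conformal measures in two cases: when $q=1$, and when all the maxima of an auxiliary function $\varphi_\beta$ are non-degenerate. Degenerate maxima in higher dimension are left open, except for the $XY$ model, which is one-dimensional after using its symmetry.

Theorem \ref{th-conv} below removes three restrictions from that result. The maxima are arbitrary. The square of the norm is replaced by any real-analytic function $F$, convex or not. The space $\R^q$ is replaced by any Banach space, so that all $k$-body interactions with H\"older kernels are covered. We also obtain an equivalent of the partition function, and we show that its polynomial factor detects degeneracy. Theorem \ref{th-counter} shows that the assumptions on $F$ and $\psi$ cannot be weakened to smoothness and continuity respectively.

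\medskip

The variational side of \cite{LW2} has since been extended to general energies by Buzzi, Kloeckner and Leplaideur \cite{BKL}, Barreira and Holanda \cite{BH}, and Bru, de Siqueira Pedra and Lopes \cite{BPL2}. Less is known about limits. By \cite{BKL}, the accumulation points of the Gibbs ensembles are mixtures of equilibrium states. The paper \cite{BPL1} treats the PGM for a quadratic energy with one potential, and studies their shift averages along subsequences. Corollary \ref{cor-emp} shows that subsequences are not needed there.

The closest work on sharp asymptotics is probabilistic. For sums of \emph{independent} Banach-valued variables, Bolthausen \cite{Bo1,Bo2} evaluated the partition function under a central limit assumption, and reduced the degenerate case to a finite-dimensional integral. Kusuoka and Liang \cite{KL} and, in the degenerate case, Liang \cite{Li} removed the central limit assumption. Related results for Markov processes are in \cite{KT,BDS,BDT}. We take from these works the plan of a finite-dimensional reduction. Theorem \ref{th-red} carries it out for dependent spins with interactions of infinite range, and gives a single \emph{analytic} phase. The classical expansion of Laplace integrals by resolution of singularities \cite{AGV,Lin} then compares the maxima with each other.

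For a quadratic $F$ on $\R^q$, the reduction is already given by the Hubbard-Stratonovich computation of \cite{LW2}, and only the last step has to be added. That computation is not available for a general $F$. We use instead a quadratic penalty, as in the Gaussian ensemble of \cite{CETT}, on finitely many observables. The remaining directions are controlled by a moment bound that does not depend on the Banach space (Theorem \ref{th-mom}; see \cite{BV,DG} for related results on von Mises statistics). No local limit theorem is used, so there is no aperiodicity assumption on $\psi$.

We do not know whether convergence persists when $\psi$ only has summable variations.

\subsection{Settings and results}

\subsubsection{Shift with compact alphabet}

Let $E$ be a compact metric space and $\rho$ a probability measure on $E$ with full support. Let $A:E\times E\to\{0,1\}$ be continuous and mixing: for some $N_0\ge1$, any two letters $s_0,s_{N_0}$ are joined by a word with $\prod_{i<N_0}A(s_i,s_{i+1})=1$. The shift $\sigma$ acts on
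$$\Om=\{x\in E^{\N}:\ A(x_i,x_{i+1})=1\text{ for all }i\},$$
which carries the distance $d_\Om(x,y)=\sum_i2^{-i-1}\dist(x_i,y_i)$. This is the setting of \cite{LW2}, without their assumption (H) on $\rho$.

Let $X$ be a real Banach space. For $u:\Om\to X$ and $n\geq 0$, let $\var_nu$ be the supremum of $\|u(x)-u(y)\|$ over the pairs with $x_i=y_i$ for all $i<n$. For $0<\theta<1$, let $\CF_\theta(X)$ be the Banach space of continuous maps $u$ with
$$\|u\|_\theta:=\max\Big\{\|u\|_\infty,\ \sup_{n\ge0}\theta^{-n}\var_nu\Big\}<\infty,$$
and put $\CF_\theta=\CF_\theta(\R)$. A map is \emph{regular} if it lies in some $\CF_\theta(X)$. H\"older maps are regular. We write $S_nu=\sum_{i<n}u\circ\sigma^i$ and $\mu(u)=\int u\,d\mu$.

The transfer operator of $\phi\in\CF_\theta$ is
$$\CL_\phi f(x)=\int_{\{s:\,A(s,x_0)=1\}}e^{\phi(sx)}f(sx)\,d\rho(s).$$
It has a leading eigenvalue $e^{P(\phi)}$, a conformal probability measure $\nu_\phi$, and an eigenfunction $G_\phi>0$ such that $\mu_\phi=G_\phi\nu_\phi$ is an invariant probability measure (Proposition \ref{prop-rpf}). For $x\in\Om$ and $h\in\CF_\theta(X)$, we define a finite measure and a normalized sum by
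$$Q_{n,\phi,x}(f)=e^{-nP(\phi)}\CL_\phi^nf(x),\qquad Y_n^h=\frac{S_nh-n\mu_\phi(h)}{\sqrt n}.$$

\begin{theorem}[Moment bound]\label{th-mom}
For every compact subset of $\CF_\theta$ there are a neighbourhood $\CU$ of it and a constant $C_1$ with the following property. Let $X_1,\dots,X_k$ be Banach spaces, let $h_j\in\CF_\theta(X_j)$, and let $T$ be a bounded $k$-linear form on $X_1\times\dots\times X_k$. Then for all $\phi\in\CU$, $x\in\Om$, $n\ge1$ and even $p\ge2$,
$$\big\|T(Y_n^{h_1},\dots,Y_n^{h_k})\big\|_{L^p(Q_{n,\phi,x})}\le (C_1kp)^{k/2}\,\|T\|\prod_{j=1}^k\|h_j\|_\theta .$$
\end{theorem}

\subsubsection{Nonlinear pressure}

Fix a Banach space $X$ and a regular map $\psi:\Om\to X$. Choose $\theta_0<\theta<1$ with $\psi\in\CF_{\theta_0}(X)$. The closed convex hull $K$ of $\psi(\Om)$ is compact, and contains the values of $\psi_n:=S_n\psi/n$.

Fix also a \emph{real-analytic} function $F$ on a neighbourhood of $K$. This means that near each point $z$ one has $F(z+y)=\sum_kT_k(y,\dots,y)$, for symmetric $k$-linear forms $T_k$ whose norms grow at most geometrically.

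\begin{definition}
For an invariant probability measure $\mu$ and for $z\in K$, set
$$\widehat\CH(\mu)=\inf_{\phi\in\CF_\theta}\{P(\phi)-\mu(\phi)\},\qquad \CH(z)=\inf_{\ell\in X^*}\{P(\ell\circ\psi)-\ell(z)\}.$$
The \emph{nonlinear pressure} is $\CP_F=\sup_\mu\{\widehat\CH(\mu)+F(\mu(\psi))\}$, and the measures attaining it are the \emph{equilibrium states}. We denote by $\CM\subset K$ the set where $\CH+F$ is maximal, and call its points the \emph{maxima}.
\end{definition}

Since $P$ is $1$-Lipschitz for the uniform norm, $\widehat\CH$ is the entropy used in \cite{LW2}. Since $\CH$ is upper semi-continuous, $\CM$ is compact and non-empty.

Put $\phi^z=DF(z)\circ\psi$, and write $\mu^z,\nu^z,G^z$ for the objects attached to $\phi^z$. The equilibrium states are the $\mu^z$ with $z\in\CM$, and each maximum is a fixed point of $y\mapsto\mu^y(\psi)$ (Lemma \ref{lem-var}). A maximum $z$ is \emph{non-degenerate} if $1$ is not an eigenvalue of the derivative of this map at $z$.

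For $f\in C(\Om)$ and $g\in C(K)$, set
$$Z_n(f,g)=\CL_0^n\big(f\,g(\psi_n)\,e^{nF(\psi_n)}\big)\in C(\Om).$$

\begin{theorem}[Reduction to an analytic phase]\label{th-red}
There are an integer $d\ge1$, an open set $O\subset\R^d$, a continuous function $c:O\to(0,\infty)$, and analytic maps $t\mapsto\Phi(t)\in\R$, $t\mapsto z_t\in K$, $t\mapsto\phi_t\in\CF_\theta$ on $O$, with the following properties.
\begin{enumerate}
\item The maximum of $\Phi$ is $\CP_F$, and $\CT=\{\Phi=\CP_F\}$ is compact. The map $t\mapsto z_t$ is a homeomorphism from $\CT$ onto $\CM$, and $\phi_t=\phi^{z_t}$ for $t\in\CT$.
\item For every compact neighbourhood $V\subset O$ of $\CT$ and all $f\in C(\Om)$, $g\in C(K)$,
$$Z_n(f,g)(x)=\Big(\frac n{2\pi}\Big)^{d/2}\int_Ve^{n\Phi(t)}\Big[c(t)\,g(z_t)\,\nu_{\phi_t}(f)\,G_{\phi_t}(x)+o(1)\Big]dt,$$
where $o(1)$ is uniform in $t$ and $x$.
\end{enumerate}
\end{theorem}

\subsubsection{Mean-field Hamiltonian and Gibbs measures}

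Let $m$ be any probability measure on $\Om$; it is the law of the boundary condition. The PGM for the Hamiltonian $-nF(\psi_n)$ is
\begin{equation}\label{eq-pgm}
\mu_{n,m}(f)=\frac1{Z_{n,m}}\int Z_n(f,1)\,dm,\qquad Z_{n,m}=\int Z_n(1,1)\,dm .
\end{equation}
Our main result is the following.

\begin{theorem}[Convergence of the PGM]\label{th-conv}
Let $\psi$ be regular and $F$ real-analytic. There are a rational number $a\ge0$, an integer $b\ge0$ and a non-zero finite positive measure $\tau$ on $\CM$ such that, for all $f\in C(\Om)$ and $g\in C(K)$, uniformly in $x$,
\begin{equation}\label{eq-main}
\lim_{n\to\infty}\frac{Z_n(f,g)(x)}{n^a(\log n)^be^{n\CP_F}}=\int_\CM g(z)\,\nu^z(f)\,G^z(x)\,d\tau(z).
\end{equation}
For any $m$, put $C_m=\int m(G^z)\,d\tau(z)$ and $d\pi_m(z)=C_m^{-1}m(G^z)\,d\tau(z)$. Then
$$Z_{n,m}\sim C_m\,n^a(\log n)^be^{n\CP_F}\qquad\text{and}\qquad \mu_{n,m}\longrightarrow\int_\CM\nu^z\,d\pi_m(z)\ \text{ weakly}.$$
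Moreover:
\begin{enumerate}
\item if all maxima are non-degenerate, then $\CM$ is finite, $a=b=0$, and $\tau$ charges every maximum;
\item otherwise $a\ge1/4$, and $\tau$ is carried by the degenerate maxima.
\end{enumerate}
\end{theorem}

Formulas for $\tau$ in finite dimension are given in Proposition \ref{prop-tau}.

\begin{remark}
The model of \cite{LW2} is $X=\R^q$ and $F(z)=\frac\beta2|z|^2$, with auxiliary function
$$\varphi_\beta(z)=P(\beta z\cdot\psi)-\tfrac\beta2|z|^2 .$$
As $\nabla\varphi_\beta(y)=\beta(\mu^y(\psi)-y)$, the two notions of non-degeneracy agree for $\beta>0$. If $A\equiv1$ and $m=\PP:=\rho^{\otimes\N}$, then $\mu_{n,m}$ is proportional to $e^{nF(\psi_n)}\PP$, which is the PGM of \cite{LW2}. If $A\not\equiv1$, then $\PP(\Om)=0$ and another reference measure is needed. The choice $m=\nu_0$ in \eqref{eq-pgm} gives the measure proportional to $e^{nF(\psi_n)}\nu_0$.
\end{remark}

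Formula \eqref{eq-pgm} makes sense as soon as $\psi$ and $F$ are continuous.

\begin{theorem}[Two counterexamples]\label{th-counter}
Let $E=\{-1,1\}$, $\rho$ uniform, $A\equiv1$, $m=\PP$ and $X=\R$.
\begin{enumerate}
\item For $\psi(\om)=\om_0$, there is $F\in C^\infty(\R)$ such that the PGM do not converge.
\item For $F(z)=\frac\beta2z^2$ with any $\beta>1$, there is a continuous $\psi$ such that the PGM do not converge.
\end{enumerate}
\end{theorem}

\subsection{Plan of the paper}

Section \ref{sec-mom} gives the spectral facts we need and proves Theorem \ref{th-mom}, by letting the transfer operator act on functions whose values are multilinear forms.

Section \ref{sec-red} proves Theorem \ref{th-red}. The phase $\Phi(t)$ is the pressure of a penalized model which has a unique, non-degenerate maximum.

Section \ref{sec-conv} deduces Theorem \ref{th-conv}, and Section \ref{sec-counter} proves Theorem \ref{th-counter}.

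Section \ref{sec-appl} contains applications to $k$-body interactions and to two explicit models.

\section{Proof of Theorem \ref{th-mom}}\label{sec-mom}

\subsection{Properties of the transfer operator}

The spectral gap is proved in \cite{LW2} for Lipschitz functions. We need it on $\CF_\theta$, and we follow the cone argument of \cite{Bowen}.

\begin{proposition}\label{prop-rpf}
For $\phi\in\CF_\theta$ there are $P(\phi)\in\R$, a probability measure $\nu_\phi$ and a positive $G_\phi\in\CF_\theta$ with $\CL_\phi^*\nu_\phi=e^{P(\phi)}\nu_\phi$, $\CL_\phi G_\phi=e^{P(\phi)}G_\phi$ and $\nu_\phi(G_\phi)=1$. With $\Pi_\phi f=\nu_\phi(f)G_\phi$, there are $C_0\geq1$ and $\gamma<1$ such that, on $\CF_\theta$,
\begin{equation}\label{eq-gap}
\|\Pi_\phi\|\le C_0,\qquad\|e^{-nP(\phi)}\CL_\phi^n-\Pi_\phi\|\le C_0\gamma^n\quad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Since $A$ is locally constant, $E$ splits into finitely many non-empty clopen \emph{classes} $E_i$ such that $A$ is constant on each $E_i\times E_j$. Each class has positive $\rho$-measure. The Schauder-Tychonoff theorem gives $\nu=\nu_\phi$ and $P(\phi)$. Put $L=e^{-P(\phi)}\CL_\phi$ and $[E_i]=\{x:x_0\in E_i\}$. By mixing, there is $\kappa>0$ with $L^{N_0}\one_{[E_i]}\ge\kappa$ for all $i$. In particular $\nu([E_i])\ge\kappa$.

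Write $x\sim_ky$ if $x_0,y_0$ are in the same class and $x_i=y_i$ for $i<k$. Let $\Lambda_\alpha$ be the set of continuous $u\ge0$ with $\nu(u)=1$ and $u(x)\le e^{\alpha\theta^k}u(y)$ whenever $x\sim_ky$, $k\ge0$. Fix $\alpha\ge1$ such that $\alpha':=\theta(\alpha+\|\phi\|_\theta)<\alpha$. Then $L\Lambda_\alpha\subset\Lambda_{\alpha'}\subset\Lambda_\alpha$. The elements of $\Lambda_\alpha$ are at most $e^\alpha/\kappa$, so $\Lambda_\alpha$ is bounded in $\CF_\theta$. It is also closed.

Each $u\in\Lambda_\alpha$ is at least $e^{-\alpha}$ on some $[E_i]$, so $L^{N_0}u\ge\kappa e^{-\alpha}$. Put $\eta=\kappa e^{-\alpha}(1-\alpha'/\alpha)$. By convexity, $e^{\alpha s}-e^{\alpha's}\ge(1-\alpha'/\alpha)(e^{\alpha s}-1)$ for $s\ge0$, and this gives $(L^{N_0}u-\eta)/(1-\eta)\in\Lambda_\alpha$. Hence
$$L^{N_0}(\Lambda_\alpha-\Lambda_\alpha)\subset(1-\eta)(\Lambda_\alpha-\Lambda_\alpha).$$
The nested sets $L^n\Lambda_\alpha$ therefore shrink exponentially fast to a fixed point $G_\phi\geq\kappa e^{-\alpha}$. Finally, for $f\in\CF_\theta$, both $1$ and $f+2\|f\|_\theta$ are multiples of elements of $\Lambda_\alpha$. This yields \eqref{eq-gap}.
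\end{proof}

The map $\phi\mapsto\CL_\phi=\CL_0(e^\phi\,\cdot)$ is holomorphic on the complexification of $\CF_\theta$. By perturbation of a simple isolated eigenvalue \cite{Kato,HH}, $P$ and $\Pi$ extend holomorphically near each real $\phi$, and \eqref{eq-gap} holds there with locally uniform constants. Thus $G_\phi\in\CF_\theta$ and $\nu_\phi,\mu_\phi\in\CF_\theta^*$ depend analytically on $\phi$. Differentiating the eigenvalue equation gives $DP(\phi)=\mu_\phi$. By H\"older's inequality $P$ is convex, so $\Gamma_\phi:=D^2P(\phi)$ is positive semi-definite.

These facts extend to vector-valued maps, because $\|h\|_\theta=\sup_{\|\ell\|\le1}\|\ell\circ h\|_\theta$ for $h\in\CF_\theta(X)$. First, \eqref{eq-gap} holds on $\CF_\theta(X)$, with the same constants for every $X$. Second, $\phi\mapsto\mu_\phi(h)$ is analytic into $X^{**}$ and takes values in $X$, so it is analytic into $X$. We denote its derivative in the direction $u\in\CF_\theta$ by $\Gamma_\phi(u,h)\in X$. Then $\ell(\Gamma_\phi(u,h))=\Gamma_\phi(u,\ell\circ h)$, and the Cauchy-Schwarz inequality gives
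\begin{equation}\label{eq-cs}
\|\Gamma_\phi(u,h)\|\le\Gamma_\phi(u,u)^{1/2}\,\|\Gamma_\phi\|^{1/2}\,\|h\|_\theta .
\end{equation}

\subsection{The moment bound}

Choose $\CU$ on which \eqref{eq-gap} holds with fixed $C_0$ and $\gamma$. Write $Q=Q_{n,\phi,x}$, $L=e^{-P(\phi)}\CL_\phi$ and $\Pi=\Pi_\phi$. Note that $Q(1)\le2C_0$.

Centering $h_j$ does not increase its norm, since $\|h_j-\mu_\phi(h_j)\|_\infty\le\var_0h_j$. Also, the $p$-th power of $T$ comes from a $kp$-linear form of norm at most $\|T\|^p$. So it is enough to prove
\begin{equation}\label{eq-mom}
\big|Q\big(T(S_nh_1,\dots,S_nh_N)\big)\big|\le(C_1Nn)^{N/2}
\end{equation}
when $N$ is even, $T$ is $N$-linear, $\|T\|\le1$, $\|h_j\|_\theta\le1$ and $\mu_\phi(h_j)=0$. If $N>2n$, the trivial bound $2C_0n^N$ suffices. Assume $N\le2n$.

Expand the Birkhoff sums. At the cost of a factor $N!$ and of permuting the arguments of $T$, it suffices to bound the sum, over $0\le i_1\le\dots\le i_N<n$, of the absolute values of
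\begin{equation}\label{eq-term}
Q\big(T(h_1\circ\sigma^{i_1},\dots,h_N\circ\sigma^{i_N})\big).
\end{equation}
Let $B_j$ be the Banach space of bounded multilinear forms on $X_{j+1}\times\dots\times X_N$, with $B_N=\R$. Define
$$I_j:\CF_\theta(B_{j-1})\to\CF_\theta(B_j),\qquad(I_ju)(\om)=u(\om)\big(h_j(\om),\cdot,\dots,\cdot\big).$$
Then $\|I_j\|\le2$. Moreover $\Pi I_j\Pi=0$, because $\nu_\phi(G_\phi h_j)=0$.

Put $n_0=i_1$, $n_j=i_{j+1}-i_j$ for $0<j<N$, and $n_N=n-i_N$. View $T$ as a constant element of $\CF_\theta(B_0)$. By the identity $L^i(u\cdot v\circ\sigma^i)=v\,L^iu$, the term \eqref{eq-term} equals
$$\big(L^{n_N}I_NL^{n_{N-1}}\cdots I_1L^{n_0}T\big)(x).$$
Write each $L^{n_j}$ as $\Pi+(L^{n_j}-\Pi)$ and expand. Let $S\subset\{0,\dots,N\}$ be the set of positions where $\Pi$ is chosen. The corresponding term vanishes if $S$ contains two consecutive integers, so we may assume $|S|\le N/2+1$. That term is at most
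$$2^NC_0^{N+1}\prod_{j\notin S}\gamma^{n_j}.$$
Since $\sum_j n_j=n$, for given $(n_j)_{j\notin S}$ there are at most $\binom{n+N/2}{N/2}$ choices of $(n_j)_{j\in S}$. Summing over the $n_j$ and over $S$, we bound the left side of \eqref{eq-mom} by
$$2^{2N+1}\Big(\frac{C_0}{1-\gamma}\Big)^{N+1}N!\binom{n+N/2}{N/2}.$$
As $N!\binom{n+N/2}{N/2}\le N^{N/2}(n+N/2)^{N/2}\le(2Nn)^{N/2}$, this proves \eqref{eq-mom} and Theorem \ref{th-mom}. \qed

\subsection{A consequence for quadratic forms}

We say that a map has \emph{finite rank} if its values lie in a finite-dimensional subspace.

\begin{lemma}\label{lem-rank}
The map $\psi$ is a limit in $\CF_\theta(X)$ of continuous finite rank maps that depend on finitely many letters.
\end{lemma}

\begin{proof}
For each class, fix a point of $\Om$ that may follow it. Let $p_l(x)$ be the word $x_0\dots x_{l-1}$ followed by the point attached to the class of $x_{l-1}$. Then $\|\psi-\psi\circ p_l\|_\theta\le2\|\psi\|_{\theta_0}(\theta_0/\theta)^l$. The map $\psi\circ p_l$ is a continuous function on the compact set of admissible words of length $l$. A partition of unity on this set approximates it uniformly by finite rank maps. For functions of the first $l$ letters, $\|\cdot\|_\theta\le2\theta^{-l}\|\cdot\|_\infty$.
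\end{proof}

\begin{lemma}\label{lem-law}
Let $h$ be a limit in $\CF_\theta(X)$ of finite rank maps. Let $\phi_n\to\phi$ in $\CF_\theta$, let $x_n\to x$, and let $B_n\to B$ be bounded bilinear forms on $X$. Let $f\in\CF_\theta$ be positive. Under the probability measure proportional to $fQ_{n,\phi_n,x_n}$, and with $Y_n^h$ centered by $\mu_{\phi_n}$, the variable $B_n(Y_n^h,Y_n^h)$ converges in law. The limit depends only on $\phi$, $h$ and $B$.
\end{lemma}

\begin{proof}
For scalar $u\in\CF_\theta$, put $u_n=(u-\mu_{\phi_n}(u))/\sqrt n$. We use \eqref{eq-gap} for complex potentials and Taylor's formula for $P$, as in \cite{HH}:
$$Q_{n,\phi_n,x_n}\big(fe^{iY_n^u}\big)=e^{-nP(\phi_n)}\CL^n_{\phi_n+iu_n}f(x_n)\longrightarrow e^{-\Gamma_\phi(u,u)/2}\,\nu_\phi(f)\,G_\phi(x).$$
So if $h$ has finite rank, $Y_n^h$ tends in law to a centered Gaussian vector with covariance given by $\Gamma_\phi$, and the lemma follows.

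In general, take finite rank maps $h_j\to h$. By Theorem \ref{th-mom}, the difference
$$B_n(Y_n^h,Y_n^h)-B_n(Y_n^{h_j},Y_n^{h_j})=B_n(Y_n^{h-h_j},Y_n^h)+B_n(Y_n^{h_j},Y_n^{h-h_j})$$
is $O(\|h-h_j\|_\theta)$ in $L^2$, uniformly in $n$. The limits in $n$ and $j$ of the characteristic functions can thus be exchanged. The laws are tight, again by Theorem \ref{th-mom}.
\end{proof}

\section{Proof of Theorem \ref{th-red}}\label{sec-red}

\subsection{Maxima and equilibrium states}

The next two lemmas are standard in substance; compare \cite{LW2,BKL,BPL2}. We shall apply them to several pairs $(\psi,F)$.

\begin{lemma}\label{lem-var}
Every $z\in\CM$ satisfies $z=\mu^z(\psi)$ and $\CH(z)=P(\phi^z)-\mu^z(\phi^z)$. Moreover $\CP_F=\max(\CH+F)$, and the equilibrium states are the $\mu^z$ with $z\in\CM$.
\end{lemma}

\begin{proof}
Since $P$ is convex and $DP(\phi)=\mu_\phi$, we have $\widehat\CH(\mu_\phi)=P(\phi)-\mu_\phi(\phi)$. If $\phi=\ell\circ\psi$, this is also the value of $\CH(\mu_\phi(\psi))$. In particular $\max(\CH+F)$ is finite.

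Let $z\in\CM$, $\ell=DF(z)$ and $w=\mu^z(\psi)$. By concavity of $\CH$ and maximality of $z$, for $0<s<1$,
$$s\big(\CH(w)-\CH(z)\big)+F(z+s(w-z))-F(z)\le0.$$
Letting $s\to0$ gives $\CH(z)\ge\CH(w)+\ell(w-z)=P(\ell\circ\psi)-\ell(z)$. So $\ell$ attains the infimum that defines $\CH(z)$, and differentiating at $\ell$ gives $z=w$. Hence $\CH(z)=\widehat\CH(\mu^z)$.

For every $\mu$ we have $\widehat\CH(\mu)\le\CH(\mu(\psi))$. It follows that $\CP_F=\max(\CH+F)$, and that each $\mu^z$ with $z\in\CM$ is an equilibrium state. Conversely, if $\mu$ is an equilibrium state, then $z=\mu(\psi)\in\CM$ and $\widehat\CH(\mu)=P(\phi^z)-\mu(\phi^z)$. So $\phi^z$ minimizes $P-\mu$, and $\mu=DP(\phi^z)=\mu^z$.
\end{proof}

\begin{lemma}\label{lem-ld}
Let $F_n\to F$ in $C(K)$ and let $C\subset K$ be closed. Then
$$\limsup_{n\to\infty}\frac1n\log\big\|\CL_0^n\big(\one_C(\psi_n)e^{nF_n(\psi_n)}\big)\big\|_\infty\le\max_C(\CH+F).$$
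\end{lemma}

\begin{proof}
We may take $F_n=F$. Let $\alpha>\max_C(\CH+F)$. Each point of $C$ has a neighbourhood on which $F\le\alpha+\ell-P(\ell\circ\psi)$ for some $\ell\in X^*$. This neighbourhood contributes at most $e^{n\alpha}Q_{n,\ell\circ\psi,x}(1)=O(e^{n\alpha})$. Finitely many such neighbourhoods cover $C$.
\end{proof}

\subsection{The auxiliary function \texorpdfstring{$\Phi$}{Phi}}

\subsubsection{Choice of the observables}

Apply Theorem \ref{th-mom} to the compact set $\{\phi^z:z\in K\}$. This gives $\CU$ and $C_1$. Fix $R\ge1$ larger than each of
$$C_1,\qquad\|\psi\|_\theta,\qquad\sup_{z\in K}\|D^2F(z)\|,\qquad\sup_{z\in K}\|\Gamma_{\phi^z}\|,$$
and larger than the Lipschitz constant of $z\mapsto\mu^z\in\CF_\theta^*$ on $K$. Put $\eps=R^{-3}/10$. By Lemma \ref{lem-rank} we can write
\begin{equation}\label{eq-split}
\psi=J\xi+\chi,\qquad\|\chi\|_\theta\le\eps,\qquad\|J\|\le\eps,
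\end{equation}
where $J:\R^d\to X$ is linear, $d\geq1$, and $\xi:\Om\to\R^d$ is continuous and depends on finitely many letters. The bound on $J$ is obtained by multiplying $\xi$ by a large constant. Note that $R$ was fixed before $d$ and $\xi$.

For $t\in\R^d$, consider the potential $\widetilde\psi=(\psi,\xi)$ with values in $X\times\R^d$, together with the function
$$F_t(z,u)=F(z)-\tfrac12|u-t|^2.$$
We call this pair the \emph{penalized model}, and we let $\Phi(t)$ be its nonlinear pressure:
\begin{equation}\label{eq-Phi}
\Phi(t)=\max_\mu\Big\{\widehat\CH(\mu)+F(\mu(\psi))-\tfrac12|\mu(\xi)-t|^2\Big\}.
\end{equation}
The function $\Phi$ is continuous on $\R^d$. By Lemma \ref{lem-var}, its maximum is $\CP_F$, attained exactly on the compact set $\CT=\{\mu^z(\xi):z\in\CM\}$.

If $z,z'\in\CM$ and $\mu^z(\xi)=\mu^{z'}(\xi)$, then
$$\|z-z'\|=\|\mu^z(\chi)-\mu^{z'}(\chi)\|\le R\eps\|z-z'\|,$$
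so $z=z'$. Thus $z\mapsto\mu^z(\xi)$ is a homeomorphism from $\CM$ onto $\CT$. For $t=\mu^z(\xi)\in\CT$, the penalized model has the single equilibrium state $\mu^z$, hence the single maximum $(z,t)$.

\subsubsection{Analyticity}

\begin{proposition}\label{prop-ana}
For $t$ in an open neighbourhood $O$ of $\CT$, the penalized model has a unique maximum $(z_t,u_t)$. The maps $z_t$, $u_t$, $\Phi(t)$ and
$$\phi_t:=DF(z_t)\circ\psi+(t-u_t)\cdot\xi$$
are analytic on $O$. Moreover $\phi_t\in\CU$, $(z_t,u_t)=\mu_{\phi_t}(\widetilde\psi)$, and
\begin{equation}\label{eq-Phi2}
\Phi(t)=P(\phi_t)-\mu_{\phi_t}(\phi_t)+F_t(z_t,u_t).
\end{equation}
\end{proposition}

\begin{proof}
Write $z=Ju+v$. By Lemma \ref{lem-var}, every maximum of the penalized model solves the analytic system
\begin{equation}\label{eq-sys}
u=\mu_\phi(\xi),\quad v=\mu_\phi(\chi),\quad\text{where }\phi=DF(Ju+v)\circ\psi+(t-u)\cdot\xi .
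\end{equation}
Fix $t_0\in\CT$ and the corresponding $z_0\in\CM$. At this solution $\phi=\phi^{z_0}$. With $B=D^2F(z_0)$ and $\Gamma=\Gamma_{\phi^{z_0}}$, the linearized system is
\begin{equation}\label{eq-lin}
\dot u=\Gamma(\dot\phi,\xi),\quad\dot v=\Gamma(\dot\phi,\chi),\quad\text{where }\dot\phi=B(\dot z,\psi)+(\dot t-\dot u)\cdot\xi,\quad\dot z=J\dot u+\dot v .
\end{equation}
We claim that, for $\dot t=0$, the operator $(\dot u,\dot v)\mapsto(\dot u-\Gamma(\dot\phi,\xi),\,\dot v-\Gamma(\dot\phi,\chi))$ is invertible on $\R^d\times X$.

Up to finite rank terms, it is the identity minus the operator $\dot v\mapsto\Gamma(B(\dot v,\psi),\chi)$, whose norm is at most $R^3\eps<1$. So it is Fredholm of index $0$. Let $(\dot u,\dot v)$ be in its kernel, and put $s=\Gamma(\dot\phi,\dot\phi)^{1/2}$. By \eqref{eq-split}, $\dot z=\Gamma(\dot\phi,\psi)$, and therefore $s^2=B(\dot z,\dot z)-|\dot u|^2$. By \eqref{eq-cs}, $\|\dot v\|\le\sqrt R\,\eps s$. Hence
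$$s^2+|\dot u|^2\le R\|\dot z\|^2\le R\big(\eps|\dot u|+\sqrt R\,\eps s\big)^2\le2R^2\eps^2\big(s^2+|\dot u|^2\big).$$
As $2R^2\eps^2<1$, we get $s=0$, $\dot u=0$ and $\dot v=0$. The claim follows.

By the analytic implicit function theorem, for $t$ near $t_0$ the system \eqref{eq-sys} has a unique solution with $(z,u)$ near $(z_0,t_0)$, and this solution is analytic in $t$. By compactness and upper semi-continuity, as $t\to t_0$ all maxima of the penalized model tend to $(z_0,t_0)$, the only maximum for $t_0$. So for $t$ near $t_0$ they all coincide with this solution. Formula \eqref{eq-Phi2} comes from Lemma \ref{lem-var}, and $\phi_t\in\CU$ holds after shrinking $O$.
\end{proof}

This proves part (1) of Theorem \ref{th-red}.

\subsection{The partition function of the penalized model}

Put $\xi_n=S_n\xi/n$ and $Z_n^t(f,g)=\CL_0^n\big(f\,g(\psi_n)\,e^{nF_t(\psi_n,\xi_n)}\big)$.

\begin{proposition}\label{prop-local}
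There is a continuous $c:O\to(0,\infty)$ such that, for all $f\in C(\Om)$ and $g\in C(K)$,
$$e^{-n\Phi(t)}Z_n^t(f,g)(x)\longrightarrow c(t)\,g(z_t)\,\nu_{\phi_t}(f)\,G_{\phi_t}(x)$$
uniformly on compact subsets of $O\times\Om$.
\end{proposition}

\begin{proof}
We prove convergence along arbitrary sequences $t_n\to t$ in $O$ and $x_n\to x$. This implies both the continuity of the limit and local uniformity. By linearity and density, we may assume that $f\in\CF_\theta$ is positive. Write $Q_n=Q_{n,\phi_{t_n},x_n}$, and center the variables $Y_n^h$ by $\mu_{\phi_{t_n}}$.

We shall use the following fact, obtained by expanding $\cosh$:
\begin{equation}\label{eq-exp}
\|W\|_{L^p(Q_n)}\le p/6\ \text{ for all even }p\ge2\quad\Longrightarrow\quad Q_n(e^{|W|})\le2Q_n(1)+1.
\end{equation}

$\bullet$ \emph{Step 1. Localization.}
As $K$ is compact, there are $M,r>0$ such that, at every point of $K$, the Taylor coefficients of $F$ satisfy $\|T_k\|\le Mr^{-k}$ and the Taylor series represents $F$ within distance $r$. Fix $0<\delta<r$ and let $\CA_n=\{\|\psi_n-z_{t_n}\|\le\delta\}$. For large $n$, the complement $\CA_n^c$ is contained in $\{\|\psi_n-z_t\|\ge\delta/2\}$.

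Since $(z_t,u_t)$ is the only maximum for $F_t$, Lemma \ref{lem-ld} shows that the contribution of $\CA_n^c$ to $e^{-n\Phi(t_n)}Z_n^{t_n}(f,g)(x_n)$ tends to $0$. We also have $Q_n(\CA_n^c)\to0$. To see this, apply Lemma \ref{lem-ld} to $\widetilde\psi$ and the linear functions $DF_{t_n}(z_{t_n},u_{t_n})$. By Lemma \ref{lem-var}, their limit has pressure $P(\phi_t)$ and the single maximum $(z_t,u_t)$.

Let $T_k$ now denote the Taylor coefficients at $z_{t_n}$, and let $B_n=D^2F(z_{t_n})$. By \eqref{eq-Phi2}, the contribution of $\CA_n$ is exactly
\begin{equation}\label{eq-tilt}
Q_n\big(f\,g(\psi_n)\,\one_{\CA_n}\,e^{\Xi_n+r_n}\big),
\end{equation}
where
$$\Xi_n=\tfrac12B_n(Y_n^\psi,Y_n^\psi)-\tfrac12|Y_n^\xi|^2,\qquad r_n=\one_{\CA_n}\,n\sum_{k\ge3}T_k(\psi_n-z_{t_n},\dots,\psi_n-z_{t_n}).$$

$\bullet$ \emph{Step 2. The quadratic term.}
Write $Y_n^\psi=Jw+y$ with $w=Y_n^\xi$ and $y=Y_n^\chi$. View $B_n$ as a map $X\to X^*$. We have
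$$B_n(Jw,Jw)\le R\eps^2|w|^2\le\tfrac12|w|^2,\qquad 2B_n(Jw,y)\le\tfrac12|w|^2+2|J^*B_ny|^2 .$$
Hence $2\Xi_n\le B_n'(y,y)$, where $B'_n(y,y')=B_n(y,y')+2\,J^*B_ny\cdot J^*B_ny'$ has norm at most $2R$. By Theorem \ref{th-mom},
$$\|2B_n'(Y_n^\chi,Y_n^\chi)\|_{L^p(Q_n)}\le8R^2\eps^2p\le p/6 .$$
By \eqref{eq-exp}, $Q_n(e^{4\Xi_n})$ is bounded.

$\bullet$ \emph{Step 3. The remainder.}
We have $\psi_n-z_{t_n}=Y_n^\psi/\sqrt n$. The definition of $\CA_n$ and Theorem \ref{th-mom} give, with $M'=2C_0M$,
$$\big\|\one_{\CA_n}T_k(\psi_n-z_{t_n},\dots,\psi_n-z_{t_n})\big\|_{L^p(Q_n)}\le M'r^{-k}\min\Big\{\delta,\ \sqrt{R^3kp/n}\Big\}^k .$$
Use the second entry of the minimum for two of the $k$ factors, and then for three of them. This gives
$$\|r_n\|_{L^p(Q_n)}\le M'R^3p\sum_{k\ge3}\frac{k\,\delta^{k-2}}{r^k},\qquad\|r_n\|_{L^2(Q_n)}\le\frac{M'}{\sqrt n}\sum_{k\ge3}\frac{(2R^3k)^{3/2}\delta^{k-3}}{r^k}.$$
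For all small enough $\delta$, the first bound is at most $p/24$, so $Q_n(e^{4|r_n|})$ is bounded. The second bound shows that $r_n\to0$ in $L^2(Q_n)$.

$\bullet$ \emph{Step 4. The limit.}
By Steps 2 and 3 and the Cauchy-Schwarz inequality, $e^{\Xi_n+r_n}$ is bounded in $L^2(Q_n)$. Apply Lemma \ref{lem-law} to $\widetilde\psi$. Under the normalization of $fQ_n$, the variable $\Xi_n$ tends in law to a real random variable $\Xi$ whose law depends only on $t$. So $\one_{\CA_n}e^{\Xi_n+r_n}$ tends in law to $e^\Xi$, and it is uniformly integrable.

Set $c(t)=\mathbb E\,e^\Xi\in(0,\infty)$. Since $Q_n(f)\to\nu_{\phi_t}(f)G_{\phi_t}(x)$, the result follows for $g=1$. For general $g$, replacing $g(\psi_n)$ by $g(z_{t_n})$ in \eqref{eq-tilt} makes an error whose upper limit is at most a constant times the modulus of continuity of $g$ at $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{End of the proof}

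We insert the identity
\begin{equation}\label{eq-gauss}
1=\Big(\frac n{2\pi}\Big)^{d/2}\int_{\R^d}e^{-\frac n2|\xi_n-t|^2}dt
\end{equation}
in the definition of $Z_n$, and get $Z_n(f,g)=(n/2\pi)^{d/2}\int_{\R^d}Z_n^t(f,g)\,dt$. Proposition \ref{prop-local} deals with the integral over $V$.

For the integral over $V^c$, choose $\eta>0$ such that $V$ contains the $2\eta$-neighbourhood of $\CT$. If $\dist(\xi_n,\CT)<\eta$, the part of \eqref{eq-gauss} coming from $V^c$ is at most $2^{d/2}e^{-n\eta^2/4}$. So the contribution of $V^c$ is at most $\|f\|_\infty\|g\|_\infty$ times
$$\CL_0^n\big(\one_{\{\dist(\xi_n,\CT)\ge\eta\}}e^{nF(\psi_n)}\big)+2^{d/2}e^{-n\eta^2/4}\,\CL_0^n\big(e^{nF(\psi_n)}\big).$$
The maxima for $\widetilde\psi$ and $(z,u)\mapsto F(z)$ all have $u\in\CT$. By Lemma \ref{lem-ld}, both terms are therefore $O(e^{n(\CP_F-\eta')})$ for some $\eta'>0$. On the other hand, Taylor's formula at a point of $\CT$ gives
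\begin{equation}\label{eq-lower}
\liminf_{n\to\infty}\ n^{d/2}\int_Ve^{n(\Phi-\CP_F)}dt>0 .
\end{equation}
The contribution of $V^c$ can thus be absorbed in the term $o(1)$. \qed

\section{Proof of Theorem \ref{th-conv}}\label{sec-conv}

\subsection{Laplace integrals with analytic phase}

We use the following consequence of Hironaka's theorem; see \cite[Chapter 7]{AGV} and, for this form, \cite[Theorem 2.10]{Lin}.

\begin{quote}
Let $C\subset\R^d$ be a closed cube. Let $w\ge0$ be analytic near $C$, with a zero in $C$, and not identically zero on $C$. Let $h$ be smooth and positive. Then $\int_Ce^{-nw}h\,dt$ has an asymptotic expansion $\sum_\lambda\sum_{j=0}^{d-1}c_{\lambda,j}\,n^{-\lambda}(\log n)^j$ as $n\to\infty$, where $\lambda$ runs over a set of positive rational numbers with no finite accumulation point.
\end{quote}
The zeros of $w$ need not be isolated. Take for $V$ a finite union of cubes from a fine grid.

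\begin{lemma}\label{lem-laplace}
There are a rational $\lambda\le d/2$, an integer $b\geq0$ and a non-zero finite positive measure $\tau_0$ on $\CT$ such that, for every $h\in C(V)$,
$$n^\lambda(\log n)^{-b}\int_Ve^{n(\Phi-\CP_F)}h\,dt\longrightarrow\tau_0(h).$$
\end{lemma}

\begin{proof}
Put $w=\CP_F-\Phi$. If $w$ vanished on a cube, it would vanish on a connected component of $O$. This component would be a closed subset of $\CT$, hence both open and compact in $\R^d$, which is impossible. Cubes that miss $\CT$ contribute exponentially small terms. So $I_n(h)=\int_Ve^{-nw}h\,dt$ has an expansion as above for each smooth positive $h$.

By \eqref{eq-lower}, the expansion of $I_n(1)$ has a first non-zero term, of order $n^{-\lambda}(\log n)^b$ with $\lambda\le d/2$. Since $|I_n(h)|\le\|h\|_\infty I_n(1)$, the expansion of $I_n(h)$ has no larger term. So the limit exists for smooth positive $h$. By linearity and the same inequality, it exists for all continuous $h$. It is a non-zero positive functional, and it vanishes if $h$ vanishes near $\CT$.
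\end{proof}

Put $a=d/2-\lambda$, and let $\tau$ be the image of $(2\pi)^{-d/2}c\,\tau_0$ under $t\mapsto z_t$. Theorem \ref{th-red} and Lemma \ref{lem-laplace} give \eqref{eq-main}. Integrating \eqref{eq-main} against $m$ gives the equivalent of $Z_{n,m}$ and the limit of $\mu_{n,m}$.

\subsection{Degenerate and non-degenerate maxima}

\begin{lemma}
Let $t_0\in\CT$. The maximum $z_{t_0}$ is non-degenerate if and only if $D^2\Phi(t_0)$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{eq-Phi}, the function $t'\mapsto\widehat\CH(\mu_{\phi_t})+F_{t'}(z_t,u_t)$ lies below $\Phi$ and touches it at $t$. So $\nabla\Phi(t)=u_t-t$. Hence $D^2\Phi(t_0)\dot t=\dot u-\dot t$, where $(\dot u,\dot v)$ is the unique solution of \eqref{eq-lin} for the given $\dot t$. By definition, $z_{t_0}$ is degenerate when
\begin{equation}\label{eq-deg}
\dot z=\Gamma\big(B(\dot z,\psi),\psi\big)
\end{equation}
has a non-zero solution.

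Suppose that $\dot u=\dot t\ne0$. Then $\dot\phi=B(\dot z,\psi)$, so $\dot z$ solves \eqref{eq-deg}. It is not zero, for otherwise $\dot\phi=0$ and $\dot u=0$.

Conversely, let $\dot z\ne0$ solve \eqref{eq-deg}. Put $\dot\phi=B(\dot z,\psi)$, $\dot t=\dot u=\Gamma(\dot\phi,\xi)$ and $\dot v=\Gamma(\dot\phi,\chi)$. This is a non-zero solution of \eqref{eq-lin}. By uniqueness $\dot t\ne0$, and $D^2\Phi(t_0)\dot t=0$.
\end{proof}

A non-degenerate maximum of $\Phi$ is isolated in $\CT$, and the integral of $e^{n(\Phi-\CP_F)}$ over a small ball around it has exact order $n^{-d/2}$. As $\CT$ is compact, this proves (1).

At a degenerate maximum, choose orthonormal coordinates $(t_1,t')$ centered there, with the first axis in the kernel of the Hessian. The coefficient of $t_1^3$ vanishes by maximality, and $2t_1^2|t'|\le t_1^4+|t'|^2$. So $\CP_F-\Phi\le C(t_1^4+|t'|^2)$ locally. Therefore $\lambda\le\frac14+\frac{d-1}2$, that is, $a\ge\frac14$. Each non-degenerate maximum then has $\tau_0$-measure zero, and there are at most countably many of them. This proves (2), and completes the proof of Theorem \ref{th-conv}. \qed

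\subsection{Further properties of the limit}

\begin{corollary}\label{cor-emp}
Under $\mu_{n,m}$, the empirical measure $\frac1n\sum_{i<n}\delta_{\sigma^i\om}$ converges in law to $\mu^z$, where $z$ has law $\pi_m$. In particular $\frac1n\sum_{i<n}\sigma^i_*\mu_{n,m}\to\int\mu^z\,d\pi_m(z)$.
\end{corollary}

\begin{proof}
By \eqref{eq-main}, the law of $\psi_n$ tends to $\pi_m$. Let $h\in\CF_\theta$. The maxima for the potential $(\psi,h)$ and the function $(z,y)\mapsto F(z)$ satisfy $y=\mu^z(h)$. By Lemma \ref{lem-ld}, $S_nh/n-\mu^{\psi_n}(h)\to0$ in probability. We conclude by density of $\CF_\theta$ in $C(\Om)$.
\end{proof}

\begin{proposition}\label{prop-tau}
Let $X=\R^q$, and put $k_n=(n/2\pi)^{q/2}n^{-a}(\log n)^{-b}e^{-n\CP_F}$.
\begin{enumerate}
\item If $F(z)=\frac\beta2|z|^2$ with $\beta>0$, then $\tau$ is the weak limit of $k_n\beta^{q/2}e^{n\varphi_\beta(z)}dz$.
\item Let $F$ be any analytic function, and assume that the matrix $(\Gamma_{\phi^z}(e_i\cdot\psi,e_j\cdot\psi))_{i,j}$ is invertible for each $z\in\CM$. Then $\CH$ is analytic near $\CM$. On a small compact neighbourhood of $\CM$, the measure $\tau$ is the weak limit of
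$$k_n\sqrt{\det(-D^2\CH(z))}\;e^{n(\CH+F)(z)}dz .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g\ge0$ be continuous with compact support. Then, uniformly on $\Om$,
$$g(\psi_n)+o(1)=\Big(\frac{\beta n}{2\pi}\Big)^{q/2}\int g(z)\,e^{-\frac{\beta n}2|z-\psi_n|^2}dz .$$
Multiply by $e^{nF(\psi_n)}$, apply $\CL_0^n$ and use \eqref{eq-gap}, as in \cite[Section 4.1]{LW2}:
$$Z_n(1,g)(x)+o\big(Z_n(1,1)(x)\big)=\Big(\frac{\beta n}{2\pi}\Big)^{q/2}\int g(z)\,e^{n\varphi_\beta(z)}G^z(x)\,(1+o(1))\,dz .$$
Since $z\mapsto G^z(x)$ is continuous and positive, \eqref{eq-main} gives vague convergence to $\tau$. The bound $\varphi_\beta(z)\le\beta|z|\|\psi\|_\infty-\frac\beta2|z|^2$ gives tightness.

(2) For $z\in\CM$, the gradient of $\ell\mapsto P(\ell\cdot\psi)$ is a local analytic diffeomorphism at $DF(z)$. By Legendre duality, $\CH$ is analytic near $z$ and $-D^2\CH$ is the inverse of the covariance matrix.

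In \eqref{eq-split} we may take $\xi=\psi/\eps$, $J=\eps I$ and $\chi=0$; the proof of Theorem \ref{th-red} only uses that $\xi\in\CF_\theta(\R^d)$. Then $z_t$ is the unique maximum point of $\CH(z)+F(z)-\frac12|z/\eps-t|^2$, and the maximal value is $\Phi(t)$. For $t$ near $\CT$, the variable $\Xi$ of Proposition \ref{prop-local} is $\frac12(D^2F(z_t)-\eps^{-2}I)(Y,Y)$, where $Y$ is centered Gaussian with covariance $(-D^2\CH(z_t))^{-1}$. So
$$c(t)^2=\frac{\det(-D^2\CH(z_t))}{\det\big(\eps^{-2}I-D^2F(z_t)-D^2\CH(z_t)\big)}.$$

Now insert \eqref{eq-gauss}, with $z/\eps$ in place of $\xi_n$, in
$$\Big(\frac n{2\pi}\Big)^{q/2}\int g\,\sqrt{\det(-D^2\CH)}\;e^{n(\CH+F)}dz .$$
Take $V$ small. The values $t\notin V$ are negligible, as at the end of Section \ref{sec-red}. For $t\in V$, the maximum in $z$ is non-degenerate, and the usual Laplace method applies uniformly in $t$. We obtain $(n/2\pi)^{q/2}\int_Ve^{n\Phi(t)}[c(t)g(z_t)+o(1)]\,dt$. The result follows from the definition of $\tau$, which by \eqref{eq-main} does not depend on the choice of $\xi$.
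\end{proof}

\section{Proof of Theorem \ref{th-counter}}\label{sec-counter}

In this section $\mu_n=\mu_{n,\PP}$. We write $\asymp$ when a ratio is bounded above and below by positive constants.

\subsection{A smooth energy}

Here $\CH(z)=-\frac{1+z}2\log(1+z)-\frac{1-z}2\log(1-z)\le0$. For $L>0$, set
$$\lambda_-(L)=2L,\qquad\lambda_+(L)=L(2+\sin\log L).$$
Then $\lambda_\pm(L)\ge L$ and $\lambda_\pm'\ge\frac12$. For $0<|s|\le\frac14$, put
$$w_\pm(s)=\exp\big(-e^{\lambda_\pm(\log(1/|s|))}\big),\qquad w_\pm(0)=0.$$
Each derivative of $w_\pm$ is $O(|s|^{-C}e^{-1/|s|})$ for some $C$, so $w_\pm$ is $C^\infty$.

Define $F(\pm\frac12+s)=-\CH(\pm\frac12+s)-w_\pm(s)$ for $|s|\le\frac18$. With a smooth cutoff, interpolate between this formula and the constant $-1$ on $\frac18\le|s|\le\frac14$, and put $F=-1$ elsewhere. Then $F$ is $C^\infty$ and $\CH+F\le0$, with equality only at $\pm\frac12$.

Let $Z_n^\pm$ be the integral of $e^{nF(\psi_n)}$ over $\{|\psi_n\mp\frac12|\le\frac18\}$. By Stirling's formula, $Z_n^\pm\asymp n^{-1/2}\sum_se^{-nw_\pm(s)}$, where $s$ runs over a grid of mesh $2/n$ in $[-\frac18,\frac18]$. Define $L_n^\pm$ by $\lambda_\pm(L_n^\pm)=\log\log n$. Then $e^{-L_n^\pm}\ge1/\log n$, and
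$$w_\pm(s)\le\frac1n\ \text{ if }|s|\le e^{-L_n^\pm},\qquad w_\pm(s)\ge\frac1{\sqrt n}\ \text{ if }|s|\ge4e^{-L_n^\pm}.$$
Hence $Z_n^\pm\asymp\sqrt n\,e^{-L_n^\pm}$, and
$$\log(Z_n^+/Z_n^-)=L_n^--L_n^++O(1)=\tfrac12L_n^+\sin\log L_n^++O(1).$$
The sequence $\log L_n^+$ tends to infinity with steps tending to $0$. So $Z_n^+/Z_n^-$ has both $0$ and $\infty$ as limit points.

By Lemma \ref{lem-ld}, which only uses the continuity of $F$, the law of $\psi_n$ concentrates near $\{\pm\frac12\}$. By exchangeability, $\mu_n(\om_0)=\mu_n(\psi_n)$. This sequence therefore accumulates at both $\frac12$ and $-\frac12$, which proves (1).

\subsection{A continuous potential}

Let $t>0$ solve $t=\tanh\beta t$, and put $h=\beta t$. Let $\nu_\pm$ be the product measures with mean spin $\pm t$.

Consider first $\psi=\om_0+u-u\circ\sigma$ with $u$ locally constant. Then $\varphi_\beta(z)=\log\cosh\beta z-\frac\beta2z^2$. By Proposition \ref{prop-tau}, $\tau$ is a multiple of $\delta_t+\delta_{-t}$. From the identity $\CL^n_{\pm h\psi}1=e^{\mp hu}\CL^n_{\pm h\om_0}(e^{\pm hu})$ we get $G^{\pm t}=e^{\mp hu}\nu_\pm(e^{\pm hu})$. By Theorem \ref{th-conv}, $\mu_n\to p_+\nu^t+p_-\nu^{-t}$, with
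$$\frac{p_+}{p_-}=\frac{\PP(e^{-hu})\,\nu_+(e^{hu})}{\PP(e^{hu})\,\nu_-(e^{-hu})}.$$
Put $\eta=\frac12\tanh(h/2)$. If $\|u-u\circ\sigma\|_\infty<\frac12$, conformality gives $\nu^t(\om_0=1)\ge e^h\nu^t(\om_0=-1)$. So $\nu^t(\om_0)\ge2\eta$, and likewise $\nu^{-t}(\om_0)\le-2\eta$.

For $\alpha\in\R$, replace $u$ by $u+\alpha\big(\frac1k\sum_{i<k}\om_i\big)^2$. This changes $\psi$ by at most $4|\alpha|/k$ in the uniform norm. By the law of large numbers, it multiplies $p_+/p_-$ by a factor that tends to $e^{2h\alpha t^2}$ as $k\to\infty$. So an arbitrarily small change of $\psi$ can make $\lim\mu_n(\om_0)$ larger than $\eta$, and another can make it smaller than $-\eta$.

Let $\mathcal B$ be the open ball of radius $\frac12$ in the uniform closure of $\{u-u\circ\sigma:u\text{ locally constant}\}$. For each $N$ and each sign, consider the set
$$\{\zeta\in\mathcal B:\ \text{for }\psi=\om_0+\zeta,\ \pm\mu_n(\om_0)>\eta\text{ for some }n\ge N\}.$$
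It is open, and we have just shown that it is dense in $\mathcal B$. By Baire's theorem, some $\zeta$ belongs to all these sets. For this $\zeta$, the sequence $\mu_n(\om_0)$ does not converge. \qed

\section{Applications to mean-field models}\label{sec-appl}

\subsection{General \texorpdfstring{$k$}{k}-body interactions}

Call a continuous kernel $W:\Om^k\to\R$ \emph{regular} if there are $C$ and $\vartheta<1$ such that replacing one argument by a sequence with the same first $n$ letters changes $W$ by at most $C\vartheta^n$. H\"older kernels are regular. So is every continuous function of the first letters of the $k$ arguments.

\begin{corollary}
Let $W_1,\dots,W_l$ be regular kernels on $\Om^k$, and let $F_0:\R^l\to\R$ be real-analytic. Put
$$\mathcal E(\mu)=F_0\Big(\int W_1\,d\mu^{\otimes k},\dots,\int W_l\,d\mu^{\otimes k}\Big).$$
Then $\mathcal E(\mu)=F(\mu(\psi))$ for a regular $\psi$ and an analytic $F$. Hence Theorem \ref{th-conv} and Corollary \ref{cor-emp} apply to the Hamiltonian $-n\,\mathcal E\big(\frac1n\sum_{i<n}\delta_{\sigma^i\om}\big)$.
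\end{corollary}

\begin{proof}
Let $D(x,y)$ be the largest change of any $W_j$ caused by replacing $x$ by $y$ in one argument. Then $\varrho=d_\Om+D^{1/k}$ is a continuous distance on $\Om$. Call \emph{atoms} the measures $\delta_x$ and $(\delta_x-\delta_y)/\varrho(x,y)$. Give the space of $\varrho$-Lipschitz functions the norm $\sup|\alpha(u)|$, where $\alpha$ runs over the atoms. Let $X$ be the closed span of the Dirac masses in the dual space, and put $\psi(x)=\delta_x$. As $\|\psi(x)-\psi(y)\|\le\varrho(x,y)$, the map $\psi$ is regular.

For finitely supported signed measures, put $T_j(m_1,\dots,m_k)=\int W_j\,dm_1\cdots dm_k$. Using the definition of the norm in each argument in turn, we get
$$|T_j(m_1,\dots,m_k)|\le\prod_i\|m_i\|_X\cdot\sup_{\text{atoms}}|T_j(\alpha_1,\dots,\alpha_k)| .$$
If all the $\alpha_i$ are Dirac masses, the last quantity is at most $\|W_j\|_\infty$. Otherwise, suppose that $r\ge1$ of them are difference quotients, with distances $\varrho_1\le\dots\le\varrho_r$. Then it is at most $2^{r-1}\varrho_1^k/(\varrho_1\cdots\varrho_r)\le2^{r-1}\varrho_1^{k-r}$, which is bounded.

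So $T_j$ extends to a bounded $k$-linear form on $X$. Take $F(z)=F_0\big((T_j(z,\dots,z))_j\big)$.
\end{proof}

For example, the PGM of $-\frac1n\sum_{i,j<n}W(\om_i,\om_j)-S_n\phi$ converge for every continuous $W$ on $E^2$ and every H\"older $\phi$.

\subsection{A quadratic model with a logarithm}

Logarithms already occur in the class of \cite{LW2}, with a finite alphabet. Let $E=\{0,\pm\sqrt3e_1,\pm\sqrt3e_2\}\subset\R^2$. Give mass $\frac13$ to $0$ and mass $\frac16$ to each other letter. Take $A\equiv1$, $\psi(\om)=\om_0$ and $F(z)=\frac12|z|^2$. Then $e^{P(z\cdot\psi)}=\frac13(1+\cosh\sqrt3z_1+\cosh\sqrt3z_2)$, and
$$e^{|z|^2/2}-e^{P(z\cdot\psi)}=(e^{z_1^2/2}-1)(e^{z_2^2/2}-1)+\sum_{k\ge3}\frac{(2k-1)!!-3^{k-1}}{(2k)!}\big(z_1^{2k}+z_2^{2k}\big).$$
All the coefficients in the sum are positive. So $\varphi_1$ is maximal only at $0$, and $-\varphi_1\asymp z_1^2z_2^2+z_1^6+z_2^6$ near $0$.

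It follows that $\int e^{n\varphi_1}dz\asymp n^{-1/2}\log n$. For the upper bound, keep only the term $z_1^2z_2^2$ near $0$. For the lower bound, integrate over the region $|z_1z_2|\le n^{-1/2}$, $|z_i|\le n^{-1/6}$. Theorem \ref{th-conv} and Proposition \ref{prop-tau} give
$$Z_{n,m}\sim C\sqrt n\,\log n .$$

\subsection{An anisotropic Heisenberg model}

Let $E$ be the unit sphere of $\R^3$ with its uniform measure, $A\equiv1$, $\psi(\om)=\om_0$, and
$$F(z)=\tfrac\beta2|z|^2-z_1^2z_2^2,\qquad\beta>3 .$$
Here $e^{P(\ell\cdot\psi)}=\sinh|\ell|/|\ell|$ and $G^z\equiv1$. The function $\CH$ is radial, with radial derivative $-\Lambda^{-1}(|z|)$, where $\Lambda(y)=\coth y-1/y$ is the Langevin function. It is classical that $\Lambda$ is increasing and strictly concave on $[0,\infty)$, with $\Lambda'(0)=\frac13$ and limit $1$. So $\CH+\frac\beta2|z|^2$ is maximal on a single sphere $|z|=r$, where $r=\Lambda(\beta r)>0$, and its second radial derivative is negative there. Therefore
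$$\CM=\{|z|=r,\ z_1z_2=0\}.$$
This is the union of two great circles, which cross at the poles $\pm re_3$. Each of its points gives a different equilibrium state.

Near $\CM$ we can write $\CP_F-\CH-F=y^2+z_1^2z_2^2$, where $y$ is an analytic function of $|z|$ with a simple zero at $r$. At a point of $\CM$ other than the poles, $y$ and $z_1z_2$ have independent differentials. The local integral of $e^{n(\CH+F-\CP_F)}$ is then of order $n^{-1}$. At a pole, $(y,z_1,z_2)$ are local coordinates, and the local integral is of order $n^{-1}\log n$.

By Proposition \ref{prop-tau} and the symmetry $z\mapsto-z$, we get $a=\frac12$ and $b=1$, and $\tau$ is a multiple of $\delta_{re_3}+\delta_{-re_3}$. For every boundary law $m$,
$$Z_{n,m}\sim C\sqrt n\,\log n\;e^{n\CP_F},\qquad\mu_{n,m}\longrightarrow\tfrac12\big(\rho_+^{\otimes\N}+\rho_-^{\otimes\N}\big),$$
where $\rho_\pm$ is the probability measure proportional to $e^{\pm\beta rs_3}d\rho(s)$. Only the two crossing points of $\CM$ contribute to the limit.

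\end{document}
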